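# Ordering temperatures of Ising spin glasses to all orders in 1/d

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that in high dimension $d$ the onset of overlap order in a near neighbour Ising spin glass is located, to all orders in $1/d$, by the formal expansion of Singh and Fisher. This holds for every symmetric interaction distribution with an exponential moment. Above the onset the mean square coarse-grained overlap is smaller than any power of $1/d$. Over a relative interval $\tau$ below it the mean is of order $\tau^2$, even when $\tau$ is an arbitrarily high power of $1/d$. I also carry the expansion for a general distribution from third to fifth order. The linear kurtosis law is the first correction, and it extends to a complete ranking of distributions by their even moments. Whether the onset is a true singularity at fixed $d$ is not settled.

---

Any comparison between Ising spin glasses with different interaction distributions has to start from their ordering temperatures. Consider spins $S_x=\pm1$ on a periodic hypercubic lattice of even side $L$. The near neighbour interactions are independent and symmetric, with $\mathbb EJ^2=1$ and $\mathbb Ee^{a|J|}<\infty$ for some $a>0$. Here $\mathbb E$ is the disorder average, and $\langle\cdot\rangle$ will be the thermal average. Put $M_{2j}=\mathbb EJ^{2j}$, so that the kurtosis is $K=M_4$. Put also $z=2d$, $\sigma=2d-1$, $\beta=1/T$ and

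$$\theta=z\beta^2,\qquad t=\tanh\beta J,\qquad \omega=\mathbb Et^2,\qquad \mu=\mathbb Et^4/\omega^2 .$$

Singh and Fisher [1,2] expanded in $1/\sigma$ the critical point of the high temperature series for $\chi=\sum_x\mathbb E\langle S_0S_x\rangle^2$. They reached fifth order for $\pm J$ interactions and third order for a general distribution. Campbell [3] deduced the linear law $T_c\simeq\omega_c^{-1/2}(1-K\omega_c/3)$, which agrees with series estimates [4]. He left open whether distributions of equal kurtosis can order at different temperatures.

These results assume that the formal root of $1/\chi$ marks the ordering of the actual lattice. The closest rigorous work concerns the leading order. Marinari, Mourrat and Parisi [5] show that the free energy is within $O(\sqrt{\ln d/d})$ of the mean field value. Aronow, Lopatto, Marinari and Parisi [6] identify the limiting law of local overlaps in a Gaussian field. They also show that the susceptibility exceeds every power of $d$ at fixed parameters inside the mean field glass phase. Neither result resolves the relative shifts of order $1/d$ at which the distribution first matters.

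Let $T_*(d)$ be any function whose asymptotic expansion is the formal root of $1/\chi$. Let $P_n$ be the law of an $n$-step simple random walk, and define

$$Y_n(T)=\sum_xP_{2n}(x)\,\mathbb E\langle S_0S_x\rangle^2 .$$

This is the mean square of the two-replica overlap coarse-grained with weight $P_n$. I prove the following.

*Fix an integer $k\ge1$ and any $n\ge12k+8$. There are constants $c,C>0$ such that, for all large $d$ and $L$,*

$$Y_n(T)\le d^{-k}\qquad\text{for }T_*\le T\le2T_*,\tag{1}$$

$$c\tau^2\le\frac1\tau\int_0^\tau Y_n\big((1-\tau')T_*\big)\,d\tau'\le C\tau^2\qquad\text{for }d^{-k}\le\tau\le\tfrac13d^{-1/2}.\tag{2}$$

Since $k$ is arbitrary, these bounds determine $T_*$ to all orders. By Jensen's inequality, Eq. (1) also bounds the mean square overlap of the whole lattice. Since $\max P_{2n}=O(d^{-n})$, Eq. (2) shows that the mean of $\chi$ over the interval exceeds every power of $d$.

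I also show that, with $\omega$ and $\mu$ evaluated at $T_*$,

$$\sigma\omega=1+\frac7{\sigma^2}+\frac{24-3\mu}{\sigma^3}+\frac{225-3\mu-3\mu^2}{\sigma^4}+\frac{\frac{5398}3-174\mu-3\mu^2-3\mu^3}{\sigma^5}+O(\sigma^{-6}).\tag{3}$$

The terms through $\sigma^{-3}$ are those of Singh and Fisher. The distribution dependence of the next two is new. I derive Eq. (3) first and then prove Eqs. (1) and (2).

The star graph expansion [7] is the identity of formal series

$$\frac1\chi=\frac{1-\sigma\omega}{1+\omega}+\sum_G\mathcal N_GW_G .\tag{4}$$

The sum runs over two-connected graphs containing a cycle, and $\mathcal N_G$ counts embeddings per site. To obtain $W_G$, invert the matrix $\chi_{xy}=\mathbb E\langle S_xS_y\rangle^2$ of $G$, sum the entries, and subtract the weights of the proper subgraphs. In each term of $W_G$ every bond carries at least $t^2$.

A graph with $b$ bonds spanning $\delta$ axes therefore contributes at order $\sigma^{\delta-b}$. Each axis is used at least twice, so $\delta\le b/2$. To any fixed order, $1/\chi$ is thus a polynomial in $\theta$ equal to $1-\theta+O(1/d)$, and its root has a well defined expansion.

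At fifth order we need the polygons with $b\le10$. A theta graph, made of three paths of lengths $(l_1,l_2,l_3)$ with common ends, uses some axis at least three times, so we need only $b\le9$. The $l_i$ have equal parity, and two sites have at most two common neighbours. This leaves the four theta graphs of Table I, of which only $(1,3,3)$ enters at fourth order. Every other graph is built from a theta graph by adding paths, and a path of length $l$ adds at most $(l-1)/2$ axes. The only candidate is $(1,3,3)$ with one extra bond, which cannot be embedded.

On a polygon $\langle S_0S_j\rangle=(t_1+t_2)/(1+t_1t_2)$, where $t_1,t_2$ are the products of $t$ along the two arcs. With $u=\mu\omega$,

$$\chi_{0j}=\omega^j+\omega^{b-j}+\omega^b(3u^j+3u^{b-j}-4)+O(\omega^{2b}).$$

The entries of the inverse matrix sum to $b/\sum_j\chi_{0j}$, so

$$W=b\,\omega^b\Big(\frac{1-\omega}{1+\omega}\Big)^2\Big[4b-2+\frac{2\omega}{1-\omega}-\frac{6u}{1-u}\Big]+O(\omega^{2b}).\tag{5}$$

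For theta graphs I use the model of $R$ replicas with bond weight

$$\mathbb E\prod_{a=1}^R(1+tS_x^aS_y^a).\tag{6}$$

Its averages are $\mathbb E[\langle f\rangle\tilde Z^R]/\mathbb E\tilde Z^R$, where $\tilde Z$ is the uniform spin average of $\prod(1+t_{xy}S_xS_y)$. Their Taylor coefficients are polynomials in $R$ which equal the quenched coefficients at $R=0$. Let $\Gamma$ be the Legendre transform of the log partition function at prescribed means $m_x$ of $\eta_x=S_x^1S_x^2$. The sum of the inverse matrix is $\Gamma''(0)$ along $m_x=m$.

In the loop expansion [9] the partition function is the Bethe one times $1+\mathcal L$. This factor is the mean of $\prod(1+F_{xy})$ over independent sites with law proportional to $1+m\eta$. Here $1+F_{xy}$ is the weight (6), rescaled at each end so that $F$ has mean zero in either argument. The factor at each end is $1-\omega m(\eta-m)-\omega m^2/2+O(\omega^2)$.

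For replica indices $i,j,\ldots\ge3$ put

$$\mathsf a=\eta-m,\qquad \mathsf b^\pm_{i\cdots}=2^{-1/2}(S^1\pm S^2)S^i\cdots,\qquad \mathsf c_{ij\cdots}=S^iS^j\cdots .$$

With primes denoting the other end of the bond,

$$\begin{aligned}F/\omega={}&(1+2\omega m^2)\,\mathsf{aa}'+\sum(1\mp2\omega m+\omega m^2)\,\mathsf b_i^\pm\mathsf b_i^{\pm\prime}\\&+\sum\mathsf c_{ij}\mathsf c'_{ij}\big[1+(u-\omega)m(m+\mathsf a+\mathsf a')+u\,\mathsf{aa}'\big]\\&+u\sum\mathsf b^\pm_{ijk}\mathsf b_{ijk}^{\pm\prime}+u\sum\mathsf c_{ijkl}\mathsf c'_{ijkl}+O(\omega^2).\end{aligned}\tag{7}$$

At $R=0$ we have $\mathcal L=O(m^2)$. To the accuracy needed, $\Gamma=\Gamma_{\rm Bethe}-\mathcal L+\frac12\sum_x(\partial\mathcal L/\partial m_x)^2$.

At leading order the three paths carry $\mathsf{aaa}$, $\mathsf{abb}$, $\mathsf{cbb}$ or $\mathsf{ccc}$. Put $p_i=b-l_i$ and count the choices of indices at $R-2=-2$. These four cases contribute to $\mathcal L/\omega^b$

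$$4m^2(1-m^2)^{b-1}-2\sum_{i,\pm}(1-m^2)^{l_i+1}(1\pm m)^{p_i-2}+6\sum_{i,\pm}(1\pm m)^{p_i}-24 .$$

Hence

$$W=-8\,(p_1^2+p_2^2+p_3^2+3b-5)\,\omega^b+O(\omega^{b+1}).\tag{8}$$

For $(1,3,3)$ one more order is needed. The corrections in Eq. (7) add the following multiples of $m^2\omega^7$ to $\mathcal L$:

- from $\mathsf{abb}$, $-4\omega\sum_i(2l_i+5p_i-2p_i^2)=208\omega$;
- from $\mathsf{cbb}$, $12\sum_i[\omega(p_i-2p_i^2)+(u-\omega)(l_i+2p_i-2)]=348u-1812\omega$;
- from $\mathsf{ccc}$, $-168(u-\omega)$.

The central bond can also carry $\mathsf{ca}$ with side paths $\mathsf{bb}$ or $\mathsf{ac}$, or $\mathsf b_{ijk}$ with side paths $\mathsf{bc}$. These give

$$6u\sum_\pm(1\pm m)^6(1\mp m)^2+6u(1-m^2)^4-24u\sum_\pm(1\pm m)^4,$$

whose $m^2$ coefficient is $-264u$. The $\mathsf c_{ijkl}$ term does not depend on $m$.

Finally, each square has $\mathcal L=-28m^2\omega^4$ to leading order. The gradient term at the two shared sites therefore adds $392m^2\omega^8$ to $\Gamma$. Altogether

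$$W_{133}=-672\,\omega^7+(3656+168\mu)\,\omega^8+O(\omega^9).\tag{9}$$

As a check, take $\pm J$ interactions, for which the remainder in Eq. (5) is $904\omega^8$ at $b=4$. The coefficients of $\omega^7$ and $\omega^8$ in $\chi$ then come out as $228$ and $-2380$ for $d=2$, and as $25782$ and $34374$ for $d=3$. These are the known values [7].

The root of Eq. (4) satisfies $\sigma\omega-1=(1+\omega)\sum\mathcal N_GW_G$. Through third order the square gives $7\sigma^{-2}-(20+3\mu)\sigma^{-3}$ and the hexagon gives $44\sigma^{-3}$. Substituting back yields Table I, whose columns sum to the last two coefficients of Eq. (3).

**Table I.** Contributions to $\sigma\omega-1$. The embedding numbers [8] are given to the accuracy needed.

| graph | $\mathcal N_G$ | order $\sigma^{-4}$ | order $\sigma^{-5}$ |
|---|---|---|---|
| square | $(\sigma^2-1)/8$ | $215+9\mu-3\mu^2$ | $-34-198\mu+9\mu^2-3\mu^3$ |
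| hexagon | $(\sigma^2-1)(4\sigma-9)/12$ | $-227-12\mu$ | $2260+63\mu-12\mu^2$ |
| octagon | $(27\sigma^4-154\sigma^3)/16$ | $405$ | $-3498-81\mu$ |
| decagon | $62\sigma^5/5$ | | $4712$ |
| $(1,3,3)$ | $(\sigma^3-2\sigma^2)/4$ | $-168$ | $1082+42\mu$ |
| $(2,2,4)$ | $\sigma^3/2$ | | $-428$ |
| $(1,3,5)$ | $2\sigma^4$ | | $-2208$ |
| $(3,3,3)$ | $\sigma^4/12$ | | $-260/3$ |

I now turn to Eqs. (1) and (2). The proof first shows that local overlaps are small, then derives an equation of state and integrates it, and finally identifies its critical point with $T_*$. No convergence of any series is assumed.

Add $\sqrt s\sum_xg_xS_x$ to the exponent of the Gibbs weight, with independent standard Gaussians $g_x$. Throughout,

$$\tfrac15\le\theta\le1+d^{-1/2},\qquad0\le s\le1/d .$$

Constants may depend on the distribution and on fixed integers, but never on $d,L,\theta$ or $s$. Write $\nu=\mathbb E\langle\cdot\rangle$, and let $D$ be the average over neighbours. For a nonempty even set $A$ of replicas put

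$$S_x^A=\prod_{a\in A}S_x^a,\qquad Q^A=DS^A,\qquad\Phi^A=D^nS^A,$$

$$q=\nu(S_0^{12}),\qquad Y=\nu\big((\Phi_0^{12})^2\big).$$

At $s=0$, $Y=Y_n$. Call a random variable *small* if there is a $\gamma>0$ such that its $L^p$ norm is $O(d^{-\gamma})$ for every $p$.

Two preliminary facts will be used repeatedly. First, let a prime denote the cavity system in which the bonds at $x$ are removed, and put $h_x=\beta\sum_{y\sim x}J_{xy}S_y$. Restoring these bonds multiplies the law of each replica by $e^{S_xh_x}/\langle e^{S_xh_x}\rangle'$. In the cavity law the removed bonds are independent of the spins, so $h_x$ has bounded exponential moments of each fixed order. By Jensen's inequality the density and its inverse have bounded moments. Smallness is therefore the same in the two laws.

Second, let $[\cdot]$ be any average over $z$ spins which does not depend on $z$ independent copies $t_y$ of $t$. Write $a\cdot b=z^{-1}\sum a_yb_y$, take $m\in[-1,1]^z$, and set $\Delta=[\prod(1+t_yS_y)]-\prod(1+t_ym_y)$. With the norm taken over the $t_y$,

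$$\|\Delta\|_p^2\le C\big[\,|S^1\!\cdot S^2-m\cdot m|+|S^1\!\cdot m-m\cdot m|\,\big]+C/d .\tag{10}$$

To see this, apply Bonami's hypercontractive inequality [10] to the signs of the $t_y$, and Minkowski's inequality to their moduli. This gives

$$\|\Delta\|_p^2\le\sum_I(C/z)^{|I|}\Big(\Big[\prod_{y\in I}S_y\Big]-\prod_{y\in I}m_y\Big)^2=\big[\Pi(S^1,S^2)-2\Pi(S^1,m)+\Pi(m,m)\big],$$

where $\Pi(a,b)=\prod(1+Ca_yb_y/z)=e^{Ca\cdot b}+O(1/d)$. Equation (10) follows. It holds equally for $t=\tanh\lambda\beta J$ with $|\lambda|\le2$.

The first step is to show that *every $Q_x^A$ is small*. Following Eldan's stochastic localization [11], draw $S$ from the Gibbs measure and observe $\xi_x=\rho S_x+w_x(\rho)$, where the $w_x$ are independent Brownian motions. The conditional law $\langle\cdot\rangle_\rho$ of $S$ is the Gibbs measure with extra fields $\xi_x$. Put $m_x=\langle S_x\rangle_\rho$ and $U_x=z^{-1}\sum_{y\sim x}m_y^2$.

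An overbar will denote the mean over $d^{-1/2}\le\rho\le2d^{-1/2}$. A quantity $X(\rho)$ is called small if $\overline{|X|}$ is small. If $X$ also has bounded moments, then by the Cauchy–Schwarz inequality it stays small when multiplied by any quantity with bounded moments.

Work in the cavity law at $x$. Let $\Sigma$ be the conditional covariance of the spins, and put $\kappa^2=z^{-2}\sum_{y,y'\sim x}\Sigma_{yy'}^2$. The filtering equation is $dm'=\Sigma\,d\tilde w$, with $\tilde w$ a Brownian motion. So $U'_x$, which lies in $[0,1]$, has drift at least $z\kappa^2$. The conditional mean of $\int_\rho^\infty z\kappa^2$ is therefore always at most 1. Iterating this bound shows that the $p$th moment of the full integral is at most $p!$. Thus $\kappa$ is small.

On the neighbours of $x$, $\Sigma$ has norm at most $z\kappa$. With $m=m'$, the right side of Eq. (10) is then at most $C(\sqrt\kappa+1/d)$. So $\langle e^{\lambda h_x}\rangle'_\rho$ differs by a small amount from its value for independent spins with means $m'_y$. Both values are at least $e^{\lambda\hat h}$, where $\hat h=\beta\sum_yJ_{xy}m_y'$, so their logarithms also differ by a small amount. Expanding the logarithm for independent spins gives, for each $|\lambda|\le2$,

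$$\Lambda(\lambda):=\ln\langle e^{\lambda h_x}\rangle'_\rho=\lambda\hat h+\tfrac12\lambda^2\theta(1-U_x')+\text{small}.$$

The error bound is uniform in $\lambda$, and $\Lambda$ is convex. Difference quotients with step $d^{-\gamma/2}$ therefore give $\partial_\lambda\Lambda(\pm1)=\hat h\pm\theta(1-U'_x)+\text{small}$.

Now restore the bonds. We have exactly

$$\operatorname{artanh}m_x=\xi_x+\sqrt s\,g_x+\tfrac12\big(\Lambda(1)-\Lambda(-1)\big),\qquad\langle S_xh_x\rangle_\rho=\sum_\pm\pm\tfrac12(1\pm m_x)\,\partial_\lambda\Lambda(\pm1).$$

Also $m_y-m'_y=\langle(S_y-m_y')X\rangle'_\rho$, where $X=e^{S_xh_x}/\langle e^{S_xh_x}\rangle'_\rho$. Hence $(m-m')\cdot(m-m')\le\kappa\langle X^2\rangle'_\rho$, so $U_x-U_x'$ is small. We obtain a relation of Thouless–Anderson–Palmer type [12]:

$$\langle S_xh_x\rangle_\rho=m_x\operatorname{artanh}m_x+\theta(1-U_x)+\text{small}.\tag{11}$$

On the other hand, the local energy cannot appreciably exceed its annealed value (compare [13]). Let $H=\sum_{x\sim0}S_xh_x$, which involves $z^2$ distinct bonds, and condition on all other disorder. Symmetry of $J$ gives $\mathbb E[J\tanh(a+a'J)]\le a'$ for all $a$ and all $a'\ge0$. Integrating in $\lambda$ shows that $\psi=\ln\langle e^{\lambda H}\rangle$ has mean at most $z\theta(\lambda+\lambda^2/2)$.

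For $0<\lambda\le1$, $\psi$ is $3\beta$-Lipschitz in each bond. By Burkholder's inequality its fluctuations are $O(\sqrt z)$ in every $L^p$. Moreover $(\lambda H-\psi)_+$ has bounded moments, because $\langle e^{\lambda H-\psi}\rangle=1$. Taking $\lambda=z^{-1/4}$ shows that $(H/z-\theta)_+$ is small. By Jensen's inequality so is $(\langle H\rangle_\rho/z-\theta)_+$.

Average Eq. (11) over $x\sim0$ and over $\rho$, and use $m\operatorname{artanh}m\ge m^2+m^4/3$. This gives

$$\bar U_0+\tfrac13\bar U_0^2\le\theta\,(D\bar U)_0+\text{small}.$$

Multiply by $\bar U_0^{p-1}$ and take expectations. Hölder's inequality and translation invariance give $\frac13\|\bar U_0\|_p^2\le d^{-1/2}+O(d^{-\gamma})$. So $\bar U_0$ is small.

Finally, let $S^2$ be an independent replica. The overlap $Q_0^{12}=S\cdot S^2$ is within $O((z\rho)^{-1/2})$ of $\xi\cdot S^2/\rho$ in every $L^p$. It is therefore equally close to its conditional mean given the disorder, $\xi$ and $S^2$. That mean is $m\cdot S^2$, of modulus at most $\sqrt{U_0}$, so $Q^{12}$ is small. An even moment of $Q^A$ is an average of terms $\mathbb E\langle\prod_iS_{y_i}\rangle^{|A|}$, and so is at most the same moment of $Q^{12}$. This completes the first step. The same comparison gives $\nu((\Phi^A)^2)\le Y$.

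The second step is a quenched form of Callen's identity [14]. Fix $N=3k+2$, so that $n\ge4N$. Put $1+\zeta=\langle\prod_{y\sim x}(1+t_{xy}S_xS_y)\rangle'$. By the first step and Eq. (10) with $m=0$, $\zeta$ is small. For a bounded function $f$ of finitely many replicas define

$$\nu_R(f)=\mathbb E\big[\langle f\rangle(1+\zeta)^R\big].$$

Truncate the binomial expansion at a degree depending only on $N$. For each fixed integer $R\ge0$, $\nu_R(f)$ is within $O(d^{-N})$ of the resulting polynomial in $R$. The value of this polynomial at $R=0$ is $\nu(f)$.

On functions of $R$ replicas, $\nu_R$ is a probability measure in which the denominators $1+\zeta$ cancel. The disorder at $x$ can then be averaged as in Eq. (6). The conditional law of $S_x^1,\ldots,S_x^R$ given the other spins is proportional to

$$\exp\Big(\sum_B\alpha_BS_x^BQ_x^B+s\sum_{a<b}S_x^{ab}+O(s^2)\Big).\tag{12}$$

Here $\alpha_B=\theta+O(1/d)$ for pairs, and $\alpha_B=O(d^{1-|B|/2})$ for larger even sets.

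Expand the conditional mean of $S_x^A$ in $1/z$, in $s$ and in the $Q$'s. The $Q$'s are small under $\nu_R$, since $(1+\zeta)^R$ has bounded moments. Finitely many terms therefore give accuracy $O(d^{-N}+s^2)$. Multiply by a function $f$ not involving the spins at $x$, and average. Collect the terms which differ only by renaming replicas absent from $f$ and $A$. Their coefficients are polynomials in $R$.

The resulting identity says that a polynomial in $R$ of bounded degree is $O(d^{-N}+s^2)$ at every sufficiently large fixed integer. By Lagrange interpolation the same holds at $R=0$. Thus

$$\nu(fS_x^A)=\nu(f\mathcal P_x^A)+O(d^{-N}+s^2),\tag{13}$$

$$\mathcal P^{12}_x=s+\theta Q_x^{12}+\theta^2\sum_{a\ne1,2}Q_x^{1a}Q_x^{2a}+\cdots,$$

with replica sums counted at $R=0$. Each omitted term has at least three $Q$'s, or a $Q$ and a factor $1/z$ or $s$. For $|A|\ge4$, each term of $\mathcal P^A$ has at least two $Q$'s, or a $Q$ and a factor $1/z$ or $s$.

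The third step is to iterate Eq. (13), somewhat as high order self-consistent equations are built for sparse random matrices [15]. Call $f=\prod_{i=1}^lQ_{x_i}^{A_i}$ a monomial of degree $l$ if all the $x_i$ lie on the same sublattice. Write each factor as an average over a neighbour $y_i$. Where some $y_i$ coincide, which has probability $O(1/d)$, multiply out the spins. Then apply Eq. (13) at each remaining site in turn. This is allowed because these sites are never adjacent.

For $l\ge2$, this turns $\nu(f)$ into a combination of averages of monomials, with bounded total weight and of four kinds:

1. $\theta^l\prod_i(DQ^{A_i})_{x_i}$, present only if all the $A_i$ are pairs;
2. monomials of higher degree;
3. monomials of total weight $O(1/d)$;
4. terms with a factor $s$, which also contain a $Q$ or have weight $O(1/d)$.

The fourth kind is $O(sd^{-\gamma})$. Repeat the operation on the first kind until every $Q$ has become a $\Phi$, which takes $n-1$ operations in all. Start afresh on each monomial of degree at least two of the second and third kinds.

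Each restart raises the degree or gains a factor $1/d$. Terms with $N$ such factors are $O(d^{-N})$. By the first step, so are terms whose degree exceeds a fixed cutoff. The process therefore stops after a bounded number of rounds. Here and in Eq. (13), take the cutoff larger than $2N+1$.

A product of two $\Phi$'s has mean modulus at most $Y$. After decreasing $\gamma$, a third factor is at most $d^{-\gamma}$ outside an event of probability $O(d^{-N})$. So every product of $\Phi$'s produced after a restart contributes $O(\mathcal E)$, where

$$\mathcal E=d^{-\gamma}(Y+s)+d^{-N}.$$

It remains to account for monomials of degree below two. Apart from the fourth kind, the operation preserves the set of replicas which occur an odd number of times. If that set is empty, the only such monomial is 1. If it is $\{1,2\}$, the only one is $Q^{12}$, with mean $q$. Lowering the degree requires a term of the third kind. Their coefficients are therefore polynomials in $\theta$ of bounded degree, with coefficients $O(1/d)$.

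Apply this to $q=\nu(\mathcal P_0^{12})+O(d^{-N}+s^2)$. With $V=\nu(\Phi_0^{13}\Phi_0^{23})$, we obtain the equation of state

$$r(\theta)\,q+2\theta^{2n}V=s+O(\mathcal E),\tag{14}$$

where $r$ is a polynomial of bounded degree whose coefficients differ from those of $1-\theta$ by $O(1/d)$.

The same procedure applies to $\mathcal F=L^{-d}\mathbb E\ln Z$, for which $\partial_\theta\mathcal F=\mathbb E[J_{xy}\langle S_xS_y\rangle]/4\beta$. Write $\langle S_xS_y\rangle=\tanh(a+\beta J_{xy})$, with $a$ independent of $J_{xy}$. Expand this derivative and the even moments of $\langle S_xS_y\rangle$ in $\beta^2=\theta/z$, and eliminate the moments of $\tanh a$ order by order. To accuracy $O(d^{-N})$, the result is $\frac14[1-\nu(S_0^{12}Q_0^{12})]$ plus $O(1/d)$ multiples of 1 and of finitely many $\nu(S_0^AQ_0^A)$. Equation (13) and the reduction then give

$$\partial_\theta\mathcal F=e(\theta)-\tfrac14\theta^{2n-1}Y+O(\mathcal E),$$

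with $e$ a polynomial of bounded degree and bounded coefficients. Put $\phi=\int_1^\theta e+s/2-\mathcal F$. Since $\partial_s\mathcal F=(1-q)/2$,

$$\partial_\theta\phi=\tfrac14\theta^{2n-1}Y+O(\mathcal E),\qquad\partial_s\phi=q/2 .\tag{15}$$

The fourth step is to solve Eqs. (14) and (15). An identity of Aizenman–Contucci type [16] compares $V$ with $Y$. Give each site its own field variance $s_y$, and evaluate $\sum_yP_n(y)\,\partial\nu(\Phi_0^{12})/\partial s_y$ at $s_y=s$ in two ways. Integration by parts and differentiation of the Gaussian density give the two sides of

$$Y-4V+3\,\mathbb E\langle\Phi_0^{12}\rangle^2=\frac1{2s}\,\mathbb E\Big[\langle\Phi_0^{12}\rangle\sum_yP_n(y)(g_y^2-1)\Big].$$

The right side is $O(d^{-n/2}/s)$, because $\sum_yP_n(y)^2=O(d^{-n})$.

Restrict to $s\ge s_0:=d^{1-N}$. Then $Y/4-o(s)\le V\le Y$ and $\mathcal E=o(Y+s)$. Equation (14) becomes

$$c\,(s/2-rq)\le Y\le C\,(2s-rq).$$

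Let $\theta_N=1+O(1/d)$ be the zero of $r$, and put $v=\theta-\theta_N$, so that $r=-v(1+O(1/d))$. Since $0\le q\le\sqrt Y$, we get $Y\le C(v_+^2+s)$. For $v\ge0$ we also get $Y\ge c(vq+s)$. By Eq. (15),

$$|\partial_\theta\phi|\le C(v_+^2+s),\qquad\text{and}\qquad\partial_\theta\phi\ge c\,(v\,\partial_s\phi+s)\ \text{ for }v\ge0.\tag{16}$$

As in the work of Aizenman and Barsky [17], the second inequality can be integrated. Take $c\le1/2$ and follow the curve $s=s_0+c(v_1^2-v^2)/2$ for $0\le v\le v_1$, which stays below $s=1/d$. Along it $d\phi/dv\ge cs$. As $\phi$ increases with $s$,

$$\phi(\theta_N+v_1,s_0)-\phi(\theta_N,s_0)\ge c^2v_1^3/3 .$$

Combine this with the first inequality in Eq. (16). Removing the field changes $\phi$ by at most $s_0/2$, so

$$cv_+^3-Cs_0\le\phi(\theta,0)-\phi(\theta_N,0)\le Cv_+^3+Cs_0 .\tag{17}$$

Up to the error $s_0$, the zero field free energy has a third order transition at $\theta_N$.

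The last step is to show that $\theta_N=z/T_*^2+O(d^{-N})$. Regard all averages as formal series in $\theta$, to first order in $s$. They are the $R=0$ values of the series of the replica model (6), with site weights $\mathbb E\prod_a(1+S_x^a\tanh\sqrt s\,g_x)$. The conditional law (12) holds in that model at every site. The algebra leading to Eq. (14) is therefore unchanged, and only the discarded terms must be estimated again.

At order $\theta^j$, a joint cumulant of variables $S_{y_i}^{A_i}$ is a sum over connected graphs through the $y_i$ with at most $j$ bonds. Each bond carries a factor $1/z$. So the sum of its modulus over all positions but one is $O(1)$. Cumulants of a single variable are $O(s)$, so at most one of them occurs in any term.

Now take a product of $l$ spatial averages with weights at most $\varepsilon$, times any fixed number of further spins. By the moment–cumulant formula, each of its Taylor coefficients is $O(\varepsilon^{(l-1)/2})$. This is $O(d^{-N})$ for monomials beyond the cutoff, where $\varepsilon=1/z$. It is also $O(d^{-N})$ for products of two or more $\Phi$'s, where $\varepsilon=O(d^{-n/2})$.

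Since $q=s\chi+O(s^2)$, the coefficient of $s$ gives $r\chi=r_1+O(d^{-N})$ at each order in $\theta$. Here $r_1=1+O(1/d)$ is the polynomial of bounded degree obtained by applying the same reduction to the terms with an explicit factor $s$. Let $\Xi$ be Eq. (4) truncated to accuracy $d^{-N}$. Then $r-r_1\Xi$ has bounded degree and coefficients $O(d^{-N})$. The zeros of $r$ and $\Xi$ near 1 thus agree to that accuracy, as claimed.

At $s=0$, Eq. (15) reads $\partial_\theta\phi=(\frac14\theta^{2n-1}+o(1))Y_n+O(d^{-N})$. For $\tau\ge d^{-k}$ we have $s_0=d^{-3k-1}=o(\tau^3)$, so Eq. (17) gives Eq. (2).

For Eq. (1), convexity of $\mathcal F$ in $\beta$ gives $\partial_\theta^2\phi\le C$ at $s=0$. Hence

$$\partial_\theta\phi(\theta)\le\frac{\phi(\theta)-\phi(\theta-\varepsilon)}{\varepsilon}+C\varepsilon .$$

For $T_*\le T\le2T_*$ the numerator is $O(s_0)$ by Eq. (17). Taking $\varepsilon=\sqrt{s_0}$ yields $Y_n\le C\sqrt{s_0}\le d^{-k}$. This completes the proof.

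We can now return to the ranking of distributions. Write $\tanh^2x=\sum_jc_jx^{2j}$, where the $c_j=1,-\frac23,\frac{17}{45},\ldots$ alternate in sign. Inserting $\omega\sim\sum c_jM_{2j}\beta^{2j}$ in Eq. (3) gives

$$T_*^2=\sigma-\frac23K+\Big(\frac{17}{45}M_6-\frac49K^2-7\Big)\frac1\sigma+O(\sigma^{-2}).\tag{18}$$

The first two terms are Campbell's law.

More generally, suppose that two distributions first differ in the moment $M_{2j}$, by $\Delta M_{2j}$. At fixed $\theta$ this changes $\sigma\omega$ at order $\sigma^{1-j}$. A term of $W_G$ containing this moment or a higher one has at least $b+j-1$ powers of $\beta^2$. The graph sum in Eq. (4) therefore changes only by $O(\sigma^{-1-j})$, and

$$\Delta(T_*^2)=c_j\,\Delta M_{2j}\,\sigma^{2-j}\,\big(1+O(1/\sigma)\big).\tag{19}$$

Distributions with an exponential moment are determined by their moments. Any two of them are therefore strictly ranked once $d$ is large enough. The higher onset belongs to the smaller kurtosis, then at equal kurtosis to the larger $M_6$, then to the smaller $M_8$, and so on. For comparison at finite $d$, Eq. (3) with $\mu=1$ gives $\omega=0.0696$ for $d=8$ and $0.0818$ for $d=7$. The series estimates quoted in [3] are $0.0699$ and $0.0825$.

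In conclusion, the Singh–Fisher expansion locates the onset of spin glass order on the actual lattice to every order in $1/d$, and the kurtosis rule is the first member of a hierarchy that separates all distributions. The order established in Eq. (2) is coarse-grained over an arbitrary fixed number of steps and averaged over a temperature interval. The argument does not prove long range order or a singularity at fixed $d$, which remains open [18]. It shows that any rounding of the onset is narrower than every power of $1/d$.

**References**

[1] R. R. P. Singh and M. E. Fisher, J. Appl. Phys. **63**, 3994 (1988).

[2] M. E. Fisher and R. R. P. Singh, in *Disorder in Physical Systems*, edited by G. R. Grimmett and D. J. A. Welsh (Oxford, 1990).

[3] I. A. Campbell, arXiv:cond-mat/0504561.

[4] D. Daboul, I. Chang and A. Aharony, Eur. Phys. J. B **41**, 231 (2004).

[5] E. Marinari, J.-C. Mourrat and G. Parisi, arXiv:2612.39737.

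[6] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.

[7] R. R. P. Singh and S. Chakravarty, Phys. Rev. B **36**, 546 (1987).

[8] M. E. Fisher and D. S. Gaunt, Phys. Rev. **133**, A224 (1964).

[9] M. Chertkov and V. Y. Chernyak, Phys. Rev. E **73**, 065102 (2006).

[10] A. Bonami, Ann. Inst. Fourier **20**, 335 (1970).

[11] R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020).

[12] D. J. Thouless, P. W. Anderson and R. G. Palmer, Philos. Mag. **35**, 593 (1977).

[13] H. Kitatani, H. Nishimori and A. Aoki, J. Phys. Soc. Jpn. **76**, 074711 (2007).

[14] H. B. Callen, Phys. Lett. **4**, 161 (1963).

[15] J. Huang, B. Landon and H.-T. Yau, Ann. Probab. **48**, 916 (2020).

[16] M. Aizenman and P. Contucci, J. Stat. Phys. **92**, 765 (1998).

[17] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

[18] Y. R. Pei, arXiv:2609.22301.
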